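\documentclass[11pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage[round]{natbib}
\usepackage[colorlinks,citecolor=blue,urlcolor=blue]{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{proposition}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{definition}{Definition}

\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\ind}[1]{\mathbf{1}_{\{#1\}}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title{A short proof of the minimax rate for sparse, high-dimensional changepoint detection}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Liu, Gao and Samworth found the minimax rate for detecting a change in at most $s$ coordinates of the mean of $n$ independent, $p$-variate Gaussian observations. We give a short, elementary and self-contained proof of their theorem, for all $p$, $n$ and $s$ and with explicit constants. Although the rate has three regimes, one test and one prior cover them all. The upper bound is Markov's inequality applied to a soft-thresholded sum of squares. The lower bound is a second moment calculation in which the unknown location of the change is handled by a single use of convexity. A few further lines give adaptation to unknown sparsity.
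\end{abstract}

\section{Introduction}

When many data streams are recorded together, a change that is invisible in each of them may become detectable once the evidence is pooled. How much can be gained depends on the number of streams affected and on the cost of not knowing when the change took place. For independent Gaussian noise, this question was settled up to constants by \citet{LGS}.

In their model, the data form a $p\times n$ matrix
\begin{equation}\label{eq:model}
X=\theta+E,
\end{equation}
with $n\ge2$, an unknown mean $\theta$ and independent $N(0,1)$ errors. Under the null hypothesis all columns of $\theta$ are equal. Under the alternative they jump once, at an unknown time, in at most $s$ coordinates. Write $L:=\log\log(8n)$. Their main theorem states that the squared size of the smallest detectable jump, suitably normalized, is of order
\begin{equation}\label{eq:rstar}
r^*:=\begin{cases}
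\sqrt{pL} & \text{if } s\ge\sqrt{pL},\\
s\log\bigl(epL/s^2\bigr)\vee L & \text{if } s<\sqrt{pL}.
\end{cases}
\end{equation}

The original proof follows the regimes of \eqref{eq:rstar}. Its upper bound analyses a chi-squared statistic and a hard-thresholded statistic separately, and the latter needs four lemmas on the tails and moments of truncated chi-squared variables. Its lower bound uses three priors. For two of them, a hypergeometric variable is compared with a binomial one and the second moment is split into three ranges. The bound for the third is taken from \citet{GHZ}, and bounded $n$ is referred to \citet{CCT}.

The purpose of this paper is to prove the same theorem without any of these steps. For the upper bound, we sum $(y^2-b)_+$ over the coordinates $y$ of a CUSUM vector and center the sum by its cumulant generating function. The Type I error is then controlled by construction. The Type II error follows from the inequalities $y^2-b\le(y^2-b)_+\le y^2$ and one bound on a hyperbolic cosine. For the lower bound, we use
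\begin{equation}\label{eq:convex}
e^{wz}-1\le w(e^z-1)\qquad\text{for } w\in[0,1],\ z\in\R,
\end{equation}
which is the convexity of the exponential function. It separates the time of the change from its direction, and leaves a second moment that can be computed exactly. The regimes of \eqref{eq:rstar} enter only when we check that $r^*$ is comparable to a single formula. Beyond the inequalities of Markov and Cauchy--Schwarz, we need only calculus and Gaussian integrals.

Several ingredients come from earlier work. The CUSUM vectors, the geometric grid of times and the uniform prior on that grid are those of \citet{LGS}. Soft-thresholded squared CUSUMs were used by \citet{TEF}, with the threshold $2\log p$ and alongside a second statistic for dense changes; their guarantees involve $\log n$ in place of $L$. Bounding both errors of a test by exponential moments goes back to \citet{Chernoff}. The second moment identity is standard \citep{IS}, as is the device of placing one spike in each of $s$ blocks \citep[e.g.][]{Johnstone}. The use of random signs, with an amplitude found by inverting $\cosh$, follows \citet{Baraud}. The single formula for the rate appears in \citet{PCV}, who treat multiple changepoints, with a different logarithmic factor, by combining tests for dense and sparse changes. Among other later analyses, \citet{MGT} build on the hard-thresholded statistic, while \citet{KLHMB} and \citet{LCWY} ease the analysis of thresholding by splitting the sample. The results of \citet{KLHMB} are asymptotic. Those of \citet{LCWY} allow heavy tails, but use separate dense and sparse tests and leave a gap of up to $\sqrt L$. What we add is the analysis of a single test across all regimes (Lemma~\ref{lem:mgf}) and the reduction by \eqref{eq:convex} to a single prior (Lemma~\ref{lem:prior}). We have not seen either of these in earlier treatments. We do not revisit the results of \citet{LGS} on asymptotic constants or dependent noise.

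Section~\ref{sec:main} states the results and Section~\ref{sec:proofs} proves them, using three short lemmas that are proved in the appendix. Throughout, $[d]:=\{1,\ldots,d\}$, the symbols $\vee$ and $\wedge$ denote maximum and minimum, and $a_+:=a\vee0$. For vectors and matrices alike, $\ip{\cdot}{\cdot}$ is the sum of the entrywise products and $\|\cdot\|$ is the associated norm. The number of non-zero entries of a vector $v$ is $\|v\|_0$, and its $j$th entry is $v(j)$. The letter $Z$ always denotes a standard normal variable.

\section{Main results}\label{sec:main}

Fix integers $n\ge2$, $p\ge1$ and $s\in[p]$. Let $X_t$ and $\theta_t$ be the $t$th columns of $X$ and $\theta$, and let $\Prob_\theta$ and $\E_\theta$ refer to the model \eqref{eq:model}. The null set $\Theta_0$ consists of the matrices with $\theta_1=\cdots=\theta_n$. For $\rho>0$, the alternative set $\Theta(s,\rho)$ consists of the matrices for which there are $t_0\in[n-1]$ and $\mu_1,\mu_2\in\R^p$ such that $\theta_t=\mu_1$ for $t\le t_0$, $\theta_t=\mu_2$ for $t>t_0$, and
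\[
\|\mu_1-\mu_2\|_0\le s,\qquad \frac{t_0(n-t_0)}{n}\|\mu_1-\mu_2\|^2\ge\rho^2 .
\]
The risk of a test, that is, of a measurable map $\psi:\R^{p\times n}\to[0,1]$, is
\[
\cR(\rho,\psi):=\sup_{\theta\in\Theta_0}\E_\theta\psi+\sup_{\theta\in\Theta(s,\rho)}\E_\theta(1-\psi),
\]
and the minimax risk is $\cR(\rho):=\inf_\psi\cR(\rho,\psi)$. We use the same notion of rate as \citet{LGS}.

\begin{definition}\label{def:rate}
A function $\rho^*$ of $(p,n,s)$ is the minimax rate of testing if, for each $\epsilon\in(0,1)$, there are $c_\epsilon,C_\epsilon>0$, depending on $\epsilon$ alone, such that $\cR(C\rho^*)\le\epsilon$ for all $C>C_\epsilon$ and $\cR(c\rho^*)\ge1-\epsilon$ for all $c\in(0,c_\epsilon)$.
\end{definition}

\subsection{Minimax detection boundary}

Recall that $L=\log\log(8n)$, so that $L\ge\log\log16>1$, and put
\begin{equation}\label{eq:r}
\kappa:=\frac{\sqrt{pL}}{s},\qquad r:=L\vee s\log(1+\kappa).
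\end{equation}
The following is Theorem~1 of \citet{LGS}, together with explicit bounds on the risk.

\begin{thm}\label{thm:main}
The minimax rate of testing is $\rho^*=\sqrt{r^*}$, with $r^*$ as in \eqref{eq:rstar}. More precisely, $r\le r^*\le3r$, and for every $\rho>0$,
\begin{equation}\label{eq:main}
1-\frac{3\rho}{\sqrt r}\ \le\ \cR(\rho)\ \le\ 2\exp\biggl\{-L\biggl(\frac{\rho^2}{96r}-3\biggr)\biggr\}.
\end{equation}
\end{thm}

The two classical special cases are visible in \eqref{eq:r}. For $p=1$ we have $r=L$, the univariate rate \citep{ACD,GHZ}. For $n=2$ we recover the order $s\log(1+\sqrt p/s)$ of sparse signal detection \citep{Baraud,CCT}.

Both halves of the proof use the grid
\[
\cT:=\{1,4,4^2,\ldots\}\cap[1,n/2].
\]
Its cardinality $m\ge1$ satisfies $4^{m+1}\le8n<4^{m+2}$. Taking logarithms gives
\begin{equation}\label{eq:m}
m\le e^L\le5m .
\end{equation}

\subsubsection{Upper bound}

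For $t\in\cT$, compare the first $t$ observations with the last $t$ through
\[
Y_t:=\frac1{\sqrt{2t}}\sum_{i=1}^t(X_i-X_{n+1-i}).
\]
Given $\lambda\in(0,1/4]$ and $b\ge0$, define the score of a vector $y\in\R^p$ by
\begin{equation}\label{eq:score}
S_{\lambda,b}(y):=\lambda\sum_{j=1}^p\bigl(y(j)^2-b\bigr)_+-p\log M(\lambda),
\qquad\text{where } M(z):=\E e^{z(Z^2-b)_+}.
\end{equation}

\begin{proposition}\label{prop:upper}
Let $u>0$, $\lambda:=L/(4r)$ and $b:=8\log(1+\kappa)$. The test
\[
\psi:=\ind{\max_{t\in\cT}S_{\lambda,b}(Y_t)>(1+u)L}
\]
satisfies $\cR(\rho,\psi)\le2e^{-uL}$ whenever $\rho^2\ge96(u+3)r$.
\end{proposition}

Thresholding removes at most $b$ from each of the $s$ affected coordinates, and $sb\le8r$ at every sparsity level. This is why dense changes need no separate test: as $s$ grows, the threshold becomes small by itself.

\subsubsection{Lower bound}

\begin{proposition}\label{prop:lower}
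For every $\rho>0$, we have $\cR(\rho)\ge1-3\rho/\sqrt r$.
\end{proposition}

The proof starts from a random sparse jump whose likelihood ratio, at a known location, has second moment exactly $e^L$. Hiding the location among the $m$ points of $\cT$ multiplies the chi-squared divergence by at most $3/m$, and by \eqref{eq:m} the two factors balance.

\subsection{Adaptation to sparsity}

The same scores also recover the adaptation result of \citet[Theorem~4]{LGS}. For integers $0\le k\le\log(1+\sqrt{pL})$, let
\[
\lambda_k:=\tfrac14\bigl(1\wedge e^k\sqrt{L/p}\bigr),\qquad b_k:=8k .
\]
For $u>0$, let $\psi_{\rm ad}$ reject when $S_{\lambda_k,b_k}(Y_t)>(2+u)L+k$ for some such $k$ and some $t\in\cT$. This test does not involve $s$.

\begin{thm}\label{thm:adaptive}
For every $s\in[p]$, we have $\cR(\rho,\psi_{\rm ad})\le2e^{-uL}$ whenever $\rho^2\ge264(u+3)r$.
\end{thm}

\section{Proofs}\label{sec:proofs}

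\begin{proof}[Proof of Proposition~\ref{prop:upper}]
Each $Y_t$ is Gaussian with identity covariance. If $\theta\in\Theta_0$, its mean is zero, so $\E_\theta\exp\{S_{\lambda,b}(Y_t)\}=1$ by \eqref{eq:score}. Hence, for every $a\in\R$, Markov's inequality gives
\begin{equation}\label{eq:null}
\Prob_\theta\bigl(S_{\lambda,b}(Y_t)>a\bigr)\le e^{-a}.
\end{equation}
If $\theta\in\Theta(s,\rho)$, let $t$ be the largest point of $\cT$ not exceeding $t_0\wedge(n-t_0)$. Then $4t>t_0\wedge(n-t_0)\ge t_0(n-t_0)/n$. The mean of $Y_t$ is $\sqrt{t/2}\,(\mu_1-\mu_2)$, which has at most $s$ non-zero entries and squared norm at least $\rho^2/8$. Markov's inequality for $\exp\{-S_{\lambda,b}(Y_t)\}$ and Lemma~\ref{lem:mgf} give
\begin{equation}\label{eq:alt}
\Prob_\theta\bigl(S_{\lambda,b}(Y_t)\le a\bigr)\le\exp\bigl(a+24p\lambda^2e^{-b/4}+\lambda sb-\lambda\rho^2/12\bigr).
\end{equation}
Both bounds hold for all $\lambda\in(0,1/4]$ and $b\ge0$.

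Now take $a=(1+u)L$ and the stated $\lambda$ and $b$, noting that $\lambda\le1/4$ because $r\ge L$. By \eqref{eq:null} and \eqref{eq:m}, the Type I error is at most $me^{-(1+u)L}\le e^{-uL}$. Since $s\kappa/(1+\kappa)\le s\log(1+\kappa)\le r$, we have
\[
24p\lambda^2e^{-b/4}=\frac{3L}{2}\biggl(\frac{s\kappa}{r(1+\kappa)}\biggr)^2\le\frac{3L}2
\qquad\text{and}\qquad \lambda sb\le2L .
\]
By \eqref{eq:alt}, the Type II error is at most $\exp\{L(u+9/2-\rho^2/(48r))\}\le e^{-uL}$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:lower}]
Put $\delta:=2\rho^2/r$. We may assume that $\delta\le1$, since otherwise the claimed bound is negative. For $t\in\cT$, let $h_t\in\R^n$ be the unit vector with its first $t$ entries equal to $t^{-1/2}$ and the rest zero. Take $U$ from Lemma~\ref{lem:prior} and, independently, $\tau$ uniform on $\cT$, and set
\[
\theta:=\sqrt\delta\,Uh_\tau^\top .
\]
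This matrix changes at time $\tau\le n/2$ in $s$ coordinates, and its normalized squared jump is $\delta\|U\|^2(n-\tau)/n\ge\delta r/2=\rho^2$. Thus $\theta\in\Theta(s,\rho)$.

Let primes denote an independent copy. Then $\ip{\theta}{\theta'}=w\ip{U}{U'}$, where $w:=\delta\ip{h_\tau}{h_{\tau'}}$ is independent of $(U,U')$. Since $\ip{h_{4^k}}{h_{4^l}}=2^{-|k-l|}$, we have $w\in[0,1]$ and
\[
\E w\le\frac\delta m\sum_{d\in\mathbb Z}2^{-|d|}=\frac{3\delta}{m}.
\]
By \eqref{eq:convex}, Lemma~\ref{lem:prior} and \eqref{eq:m},
\[
\E e^{\ip{\theta}{\theta'}}-1\le(\E w)\bigl(\E e^{\ip{U}{U'}}-1\bigr)\le\frac{3\delta e^L}{m}\le15\delta=\frac{30\rho^2}{r}.
\]
Lemma~\ref{lem:second} completes the proof, because $\sqrt{30}/2<3$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The lower bound in \eqref{eq:main} is Proposition~\ref{prop:lower}. The upper bound is Proposition~\ref{prop:upper} with $u=\rho^2/(96r)-3$ if this is positive, and is trivial otherwise.

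Next we compare $r$ with $r^*$. If $\kappa\le1$, then $\sqrt{pL}\le s\le p$, so $L\le\sqrt{pL}$ and $r^*=L\vee s\kappa$; here $\log(1+\kappa)\le\kappa\le3\log(1+\kappa)$. If $\kappa>1$, then $r^*=L\vee s\log(e\kappa^2)$; here $1+\kappa\le e\kappa^2\le(1+\kappa)^3$. In both cases $r\le r^*\le3r$. Since $L>1$, it follows from \eqref{eq:main} that $\rho^*=\sqrt{r^*}$ satisfies Definition~\ref{def:rate} with $c_\epsilon=\epsilon/6$ and $C_\epsilon^2=96\{3+\log(2/\epsilon)\}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:adaptive}]
By \eqref{eq:null} and \eqref{eq:m}, the Type I error is at most $me^{-(2+u)L}\sum_{k\ge0}e^{-k}\le e^{-uL}$. For the Type II error, take $k:=\lfloor\log(1+\kappa)\rfloor$, which is in the allowed range because $\kappa\le\sqrt{pL}$. Then $sk\le r$, and
\[
\frac1{\lambda_k}=\frac4L\bigl(L\vee e^{-k}s\kappa\bigr)\le\frac{11}L\biggl(L\vee\frac{s\kappa}{1+\kappa}\biggr)\le11\Bigl(\frac rL\wedge s\Bigr).
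\]
Hence $\lambda_k\ge(L\vee k)/(11r)$. Also $\rho^2/12-sb_k\ge22(u+3)r-8r\ge11(2u+5)r$ and $24p\lambda_k^2e^{-b_k/4}\le3L/2$. By \eqref{eq:alt}, the Type II error is at most
\[
\exp\bigl\{(u+7/2)L+k-(2u+5)(L\vee k)\bigr\}\le e^{-uL}.\qedhere
\]
\end{proof}

\appendix

\section{Technical lemmas}

The first lemma supplies the only estimate needed for the score \eqref{eq:score}.

\begin{lemma}\label{lem:mgf}
Let $\lambda\in(0,1/4]$, $b\ge0$ and $Y\sim N_p(v,I_p)$, where $\|v\|_0\le s$. Then
\[
\E e^{-S_{\lambda,b}(Y)}\le\exp\Bigl(24p\lambda^2e^{-b/4}+\lambda sb-\tfrac23\lambda\|v\|^2\Bigr).
\]
\end{lemma}

\begin{proof}
Write $W:=(Z^2-b)_+$, so that $M(z)=\E e^{zW}$. For any $\mu\in\R$,
\[
\E e^{-\lambda((Z+\mu)^2-b)_+}\le e^{\lambda b}\,\E e^{-\lambda(Z+\mu)^2}
=e^{\lambda b-\lambda\mu^2/(1+2\lambda)}\,\E e^{-\lambda Z^2}
\le e^{\lambda b-2\lambda\mu^2/3}M(-\lambda).
\]
The equality is a Gaussian integral, and the last step uses $\lambda\le1/4$ and $W\le Z^2$. Apply this to the at most $s$ coordinates with $v(j)\ne0$. For each of the others, the left-hand side is exactly $M(-\lambda)$. By independence,
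\[
\E e^{-S_{\lambda,b}(Y)}\le\{M(\lambda)M(-\lambda)\}^p\exp\Bigl(\lambda sb-\tfrac23\lambda\|v\|^2\Bigr).
\]
It remains to bound $M(\lambda)M(-\lambda)$. Since $4\lambda\le1$, the power series of $\cosh$ gives the first inequality in
\[
\cosh(\lambda W)-1\le16\lambda^2\{\cosh(W/4)-1\}\le8\lambda^2e^{(Z^2-b)/4}.
\]
The second is trivial when $W=0$, and otherwise follows from $\cosh z-1\le e^z/2$ for $z\ge0$. As $\E e^{Z^2/4}=\sqrt2<3/2$, we obtain
\[
\sqrt{M(\lambda)M(-\lambda)}\le\frac{M(\lambda)+M(-\lambda)}2=\E\cosh(\lambda W)\le1+12\lambda^2e^{-b/4}\le\exp\bigl(12\lambda^2e^{-b/4}\bigr).\qedhere
\]
\end{proof}

The second lemma constructs the direction of the jump.

\begin{lemma}\label{lem:prior}
There is a random vector $U\in\R^p$, taking finitely many values, such that $\|U\|_0=s$, $\|U\|^2\ge r$ and $\E e^{\ip{U}{U'}}=e^L$, where $U'$ is an independent copy of $U$.
\end{lemma}

\begin{proof}
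Let $q:=\lfloor p/s\rfloor$, so that $q\ge1$ and $q\ge p/(2s)$, and define $\beta>0$ by
\[
\cosh\beta=1+q(e^{L/s}-1).
\]
Fix $s$ disjoint blocks of $q$ coordinates each. Independently in each block, choose one coordinate uniformly and give it the value $\pm\sqrt\beta$ with a fair random sign. Set all other coordinates of $U$ to zero. In a given block, $U$ and $U'$ choose the same coordinate with probability $1/q$, so
\[
\E e^{\ip{U}{U'}}=\Bigl(1+\frac{\cosh\beta-1}{q}\Bigr)^s=e^L .
\]
Moreover,
\[
e^\beta\ge\cosh\beta\ge e^{L/s}
\qquad\text{and}\qquad
(e^\beta-1)^2=2e^\beta(\cosh\beta-1)\ge\frac{2qL}{s}\ge\kappa^2 .
\]
Therefore $\|U\|^2=s\beta\ge L\vee s\log(1+\kappa)=r$.
\end{proof}

The last lemma is the classical second moment bound \citep{IS}, which we prove so that no step rests on a citation.

\begin{lemma}\label{lem:second}
Let $\theta$ and $\theta'$ be independent draws from a finitely supported distribution $\nu$ on $\Theta(s,\rho)$. Then
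\[
\cR(\rho)\ge1-\tfrac12\bigl(\E e^{\ip{\theta}{\theta'}}-1\bigr)^{1/2}.
\]
\end{lemma}

\begin{proof}
The mixture $\int\Prob_\theta\,d\nu(\theta)$ has density $\Lambda:=\int e^{\ip{\theta}{X}-\|\theta\|^2/2}\,d\nu(\theta)$ with respect to $\Prob_0$. The Gaussian moment generating function gives $\E_0\Lambda=1$ and $\E_0\Lambda^2=\E e^{\ip{\theta}{\theta'}}$. Since $0\in\Theta_0$, every test $\psi$ satisfies
\[
\cR(\rho,\psi)\ge\E_0\psi+\E_0\{\Lambda(1-\psi)\}\ge1-\E_0(\Lambda-1)_+=1-\tfrac12\E_0|\Lambda-1|\ge1-\tfrac12\bigl(\E_0\Lambda^2-1\bigr)^{1/2}.\qedhere
\]
\end{proof}

\end{document}
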